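\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\begin{document}

\title{The Variety Determines the Statistical Ensemble of Stock Returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variety, the standard deviation of the daily returns of $n$ stocks, as a function of the ensemble size $n$. We prove that its distributions for any infinite set of sizes determine the return distribution up to shift and reflection, with no assumption on moments, symmetry or smoothness. We show that two sizes suffice for every distribution determined by its moments, that two large sizes always suffice approximately, and that no finite set of sizes suffices for all distributions with power-law tails. We then follow the variety in time, in a market with a common return and a common volatility. We prove that it determines the law of the common volatility and the mutual information between the idiosyncratic returns of any two disjoint sets of days.
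\end{abstract}

\maketitle

Lillo and Mantegna \cite{LM1} proposed to treat the returns of the stocks traded on one day as a statistical ensemble, and called its standard deviation the \emph{variety}. For New York Stock Exchange data they reported a nearly log-normal probability density function (PDF) with a power-law tail, and an autocorrelation decaying as $\tau^{-\delta}$ with $\delta$ between $0.20$ and $0.27$. They measured the skewness and kurtosis of the ensemble as further characteristics. In this paper we prove that the statistics of the variety, taken across ensemble sizes, already contain the whole return distribution, and with it the PDFs of the kurtosis and of the absolute skewness. They also contain the memory of the individual stocks. Our results are theorems about probability laws, and no data are analyzed.

The question matters for two reasons. The fundamental one is to know how much information is lost when thousands of returns are replaced by one number per day. The applied one is model testing. The variety was proposed as a benchmark for price models after the single-index model failed to reproduce it \cite{LM2}, so one should know whether a wrong model can pass this test.

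In finance, the squared variety is known to be a consistent estimator of the aggregate idiosyncratic variance \cite{GMM}, and idiosyncratic volatilities are known to share a common factor \cite{HKLV}. In statistics, recovering a law from the distribution of a statistic is a classical problem \cite{Linnik,KLR}, and Linnik \cite{Linnik} solved it for certain classes of symmetric densities. The closest results we know concern the Gaussian law. Its sample variance identifies it among symmetric laws \cite{Ruben1} and among infinitely divisible laws \cite{GK} at one sample size, and without such restrictions at two sizes \cite{Ruben2,Bondesson}; see \cite{EL} for a survey. We know of no earlier identification theorem for arbitrary, possibly skewed and heavy-tailed, laws, or for temporal dependence.

Let $R_i(t)$ be the return of stock $i$ on day $t$. For $n\ge2$ the mean and the variety of the ensemble are
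\begin{equation}
\mu_n(t)=\frac1n\sum_{i=1}^nR_i(t),\qquad
\sigma_n(t)=\Big[\frac1{n-1}\sum_{i=1}^n\big(R_i(t)-\mu_n(t)\big)^2\Big]^{1/2}.
\end{equation}
We begin with one day and take the returns to be independent draws from a law $F$. This holds, whatever the correlations between stocks, if the stocks are sampled at random with replacement and $F$ is the ensemble distribution of that day. Let $V_n(F)$ be the law of $\sigma_n$. Two laws are \emph{congruent} if one is the image of the other under $x\mapsto x_0\pm x$. Congruent laws have the same $V_n$, so congruence is the most that can be concluded.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $F$ and $G$ be any probability laws on the line.}

(i) \emph{If $V_n(G)=V_n(F)$ for infinitely many $n$, then $G$ is congruent to $F$.}

(ii) \emph{For every $\eta>0$ there is $N=N(F,\eta)$ such that equality at any two distinct sizes $n,n'\ge N$ puts $G$ within L\'evy distance $\eta$ of a law congruent to $F$.}

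(iii) \emph{If $F$ is determined by its moments, equality at any two distinct sizes implies congruence. If the characteristic function of $F$ is positive, equality at size $2$ and at one other size implies congruence.}

(iv) \emph{For every $N\ge2$ and $\alpha>0$ there are two non-congruent laws with tails $P(|X|>x)\sim Cx^{-\alpha}$ and the same $V_n$ for all $n\le N$. There is also such a pair with all moments finite in place of the power-law tails.}
\medskip

By (i) and (iv), a set of sizes identifies every law if and only if it is infinite. Part (iii) covers all bounded returns, the Laplace law observed in \cite{LM1}, and the Student laws. One size can fail even there. If $U,U'$ are independent standard exponentials, the Laplace variable $U-U'$ and the gamma variable $U+U'$ have the same $V_2$.

Our tool is the heat equation. We set it up for $d$ days at once, as this is needed later. Let $X=(X_1,\dots,X_d)$ have law $F$. For $\theta\in(0,\infty)^d$ put
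\begin{equation}
u(x,\theta)=\E\prod_{j=1}^d\frac{e^{-(x_j-X_j)^2/2\theta_j}}{\sqrt{2\pi\theta_j}},
\qquad \partial_ku=\frac12\frac{\partial^2u}{\partial x_k^2},
\end{equation}
where $\partial_k=\partial/\partial\theta_k$. Take $n$ independent copies of $X$, and let $Q_j$ be $n-1$ times the sample variance of the $j$th coordinate. We write $u^n$ as an expectation over the copies and complete the square in $x$. This gives
\begin{equation}\label{Z}
Z_n(\theta)\equiv\int u(x,\theta)^n\,dx
=n^{-d/2}\prod_j(2\pi\theta_j)^{-(n-1)/2}\;\E\,e^{-\sum_jQ_j/2\theta_j}.
\end{equation}
Thus the joint law of the $d$ varieties determines $Z_n$. For large $n$ the integral is dominated by the peak of $u$. The following lemma shows that the $1/n$ correction measures how this peak moves with $\theta$.

\medskip\noindent\textbf{Lemma.} \emph{For a tight family of laws on $\mathbb R^d$ there is a region $\Omega=(\theta_*,\infty)^d$ in which, for every law of the family, $f=-\log u$ has a unique minimum point $x(\theta)$, depending smoothly on $\theta$. Let $g(\theta)$ be the minimum value, and let $H,T,K$ be the arrays of second, third and fourth $x$-derivatives of $f$ at $x(\theta)$. Then $H$ is positive definite and}
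\begin{equation}\label{exp}
\log Z_n=-ng+\frac d2\log\frac{2\pi}n-\frac12\log\det H+\frac cn+\frac{c_2}{n^2}+O(n^{-3}).
\end{equation}
\emph{On compact subsets of $\Omega$, the remainder, $c$, $c_2$, $H^{-1}$ and the derivatives of $g$ are bounded uniformly over the family. The values of $g$ and $c$ are continuous under weak convergence of the law. Moreover}
\begin{equation}\label{H}
H_{kk}=2\partial_kg,\qquad \sum_lH_{jl}\,\partial_kx_l=-\tfrac12T_{jkk},
\end{equation}
\emph{and wherever $H$ is diagonal}
\begin{equation}\label{c}
c=-\sum_{j,k}\frac{\partial_j\partial_kg}{8\,\partial_jg\,\partial_kg}-\frac d4
+\frac1{12}\sum_{j,k,l}\frac{T_{jkl}^2}{H_{jj}H_{kk}H_{ll}}.
\end{equation}

\noindent\emph{Proof.} Set $x_j=\sqrt{\theta_j}\,z_j$. Then $u$ is proportional to
$w(z)=\E\exp[-\frac12\sum_j(z_j-X_j/\sqrt{\theta_j})^2]$.
Each derivative of $w$ is bounded by a constant independent of the law, and $\int w\,dz=(2\pi)^{d/2}$. As $\min_j\theta_j\to\infty$, $w$ and its first two derivatives converge to those of $e^{-|z|^2/2}$, uniformly in $z$ and, by tightness, over the family. Choose $\theta_*$ so that in $\Omega$ we have $w(0)\ge0.99$, $w\le0.9$ for $|z|\ge\frac12$, and the Hessian of $-\log w$ is at least half the identity for $|z|\le1$.

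The peak is then unique and nondegenerate, and it is smooth in $\theta$ by the implicit function theorem. The set $|z|>1$ contributes at most $0.9^{n-1}(2\pi)^{d/2}$ to $\int w^n$, which is exponentially negligible. Laplace's method \cite{Wong} on the unit ball gives (\ref{exp}), with bounds that depend only on the constants above. Weak convergence of laws implies uniform convergence of $u$ and of each of its derivatives, which gives the continuity.

The heat equation reads $\partial_kf=\frac12(f_{kk}-f_k^2)$, where subscripts on $f$ denote $x$-derivatives. Evaluating it at the minimum gives the first identity in (\ref{H}). Differentiating $f_j(x(\theta),\theta)=0$ in $\theta_k$ gives the second. Differentiating $H_{jj}=f_{jj}(x(\theta),\theta)$ in $\theta_k$ and using both identities gives
\begin{equation}\label{K}
4\partial_j\partial_kg=K_{jjkk}-2H_{jk}^2-\sum_{l,l'}T_{jjl}(H^{-1})_{ll'}T_{kkl'}.
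\end{equation}
The coefficient in Laplace's method is
$c=\frac1{72}\E(\sum T_{jkl}\zeta_j\zeta_k\zeta_l)^2-\frac1{24}\E\sum K_{jkll'}\zeta_j\zeta_k\zeta_l\zeta_{l'}$,
where $\zeta$ is a centered Gaussian vector with covariance $H^{-1}$. For diagonal $H$, Wick's formula turns this into
\[
c=-\frac18\sum_{j,k}\frac{K_{jjkk}-\sum_lT_{jjl}T_{kkl}/H_{ll}}{H_{jj}H_{kk}}
+\frac1{12}\sum_{j,k,l}\frac{T_{jkl}^2}{H_{jj}H_{kk}H_{ll}}.
\]
Substituting (\ref{K}) and (\ref{H}) gives (\ref{c}). $\square$

\medskip\noindent\emph{Proof of Theorem 1(i).} Apply the Lemma to $\{F,G\}$ with $d=1$. By (\ref{Z}) and (\ref{exp}) the two laws have the same $g$ and $c$. We show that equality of $g$ and $c$ on an interval of $\Omega$ implies congruence.

By (\ref{H}), $H=2g'$ and $T=-2Hx'$. Hence (\ref{c}) becomes
\begin{equation}\label{speed}
x'(\theta)^2=6g'\Big(c+\frac14+\frac{g''}{8g'^2}\Big).
\end{equation}
The peaks of $u_F$ and $u_G$ therefore move with the same speed. Either both are at rest on the whole interval, or by continuity $x_G'=\pm x_F'$ with a fixed sign on a subinterval. After reflecting and shifting $G$ we may assume that $x_G=x_F$ on an interval.

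Let $b_r(\theta)$ be the $r$th $x$-derivative of $u$ at $(x(\theta),\theta)$. The chain rule and the heat equation give
\begin{equation}
b_0=e^{-g},\qquad b_1=0,\qquad b_{r+2}=2\,(b_r'-x'\,b_{r+1}).
\end{equation}
So all the $b_r$ agree for the two laws. Since $u$ is an entire function of $x$, we have $u_F(\cdot,\theta)=u_G(\cdot,\theta)$ for $\theta$ in that interval. Convolution with a Gaussian is injective, so $F=G$. $\square$

\medskip\noindent\emph{Proof of Theorem 1(ii).} Suppose the claim fails. Then there are laws $G_k$, at distance at least $\eta$ from every law congruent to $F$, which agree with $F$ at sizes $n_k<n_k'$ with $n_k\to\infty$. Shift each $G_k$ to have median zero.

We first show that the sequence is tight. Since $Z_n\le(\max u)^{n-1}$ and $Z_n^{1/(n-1)}\to\max u$ for a fixed law, we have $\liminf_k\max u_{G_k}\ge\max u_F$ for each $\theta$. Therefore
\[
\liminf_k\;\max_x\int e^{-(x-y)^2/2\theta}\,G_k(dy)\ \ge\ \int e^{-y^2/2\theta}\,F(dy),
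\]
and the right side tends to $1$ as $\theta\to\infty$. So for each $\epsilon<\frac12$ and all large $k$, an interval whose length does not depend on $k$ has $G_k$-mass at least $1-\epsilon$. This interval contains the median, which proves tightness.

Pass to a subsequence with weak limit $G$, and apply the Lemma to $\{F,G,G_1,G_2,\dots\}$ on a compact interval of $\Omega$. Write $n=n_k$, $y=1/n_k$, $y'=1/n_k'$ and $\ell=\frac12\log(2g')$. Let $\Delta$ denote the difference between the values for $G_k$ and for $F$. By (\ref{exp}), uniformly on the interval,
\begin{equation}\label{diff}
\Delta g+y\,\Delta\ell-y^2\Delta c-y^3\Delta c_2=O(n^{-4}),
\end{equation}
and the same holds with $y'$ in place of $y$. Subtracting, and dividing by $y-y'\ge1/n(n+1)$, we get
\begin{equation}\label{ell}
\Delta\ell=(y+y')\,\Delta c+O(n^{-2}).
\end{equation}
Hence $\Delta\ell=O(n^{-1})$, and (\ref{diff}) gives $\Delta g=O(n^{-2})$.

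On a compact interval the sup norms obey the Landau--Kolmogorov inequality $\|h'\|\le C(\|h\|+\|h\|^{2/3}\|h'''\|^{1/3})$. With $h=\Delta g$ it gives $\Delta g'=O(n^{-4/3})$. Since $g'=H/2$ is bounded away from zero, $\Delta\ell=O(n^{-4/3})$. Now (\ref{ell}) gives $\Delta c=O(n^{-1/3})$. The limit $G$ thus has the same $g$ and $c$ as $F$, and it is congruent to $F$ by the proof of (i). This contradicts the choice of $G_k$. $\square$

\medskip\noindent\emph{Proof of Theorem 1(iii).} We extend to a general law the comparison of moments used for the Gaussian in \cite{Ruben2,Bondesson}. Let $X_1,\dots,X_n$ now denote the sample and let $Q=(n-1)\sigma_n^2$. Since $Q\ge(X_1-X_2)^2/2$, the law $G$ has all its moments if $F$ does.

Let $W_1,\dots,W_n$ be independent standard Gaussians minus their sample mean, independent of the $X_i$. Put $p_r=\sum_iW_i^r$, so that $p_1=0$. Given the $X_i$, the sum $\sum_iW_iX_i$ is a centered Gaussian of variance $Q$. Given the $W_i$, its $r$th cumulant is $C_rp_r$, where $C_r$ is the $r$th cumulant of $X_1$. Hence
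\begin{equation}\label{mom}
(2k-1)!!\;\E Q^k=\sum_\pi\Big(\prod_{B\in\pi}C_{|B|}\Big)\,\E\prod_{B\in\pi}p_{|B|},
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,2k\}$ without singletons.

Let $j\ge3$ be the least odd order at which $F$ or $G$ has a nonzero cumulant, with $j=\infty$ if there is none. Every $\pi$ has an even number of odd blocks. For $k<j$, therefore, only even cumulants enter (\ref{mom}). They agree by induction, because $\E p_{2k}>0$.

For $k\ge j$, assume that the cumulants agree at even orders below $2k$ and at odd orders from $3$ up to, but excluding, $2k-j$. Only the one-block partition and the partitions with two blocks of sizes $j$ and $2k-j$ can then contribute differently. With $\Delta$ the difference between $G$ and $F$, at both sizes we have
\begin{equation}\label{sys}
\Delta C_{2k}+L\,\frac{\E\,p_jp_{2k-j}}{\E\,p_{2k}}\,\Delta(C_jC_{2k-j})=0,
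\end{equation}
where $L>0$ counts those two-block partitions and does not depend on $n$.

Distinct $W_i$ have correlation $-1/(n-1)$, so Wick's formula gives
\[
\frac{\E\,p_jp_{2k-j}}{\E\,p_{2k}}=1-\sum_{l\ \mathrm{odd}}w_l\,(n-1)^{1-l}.
\]
Here $w_l$ is the fraction of pairings of $j+(2k-j)$ points in which exactly $l$ pairs join the two groups. Both groups have at least three points, so $w_3>0$ and the ratio is strictly increasing in $n$. The two equations (\ref{sys}) are thus independent, and both differences vanish. For $k=j$ this says that $C_j^2$ is the same nonzero number for both laws, and we reflect $G$ if necessary so that $C_j$ agrees. For $k>j$ it gives agreement of $C_{2k-j}$, which completes the induction. After a shift, $G$ has the moments of $F$ and hence equals $F$.

Now suppose that the characteristic function $\varphi_F$ is positive. Equality of $V_2$ gives $|\varphi_G|=\varphi_F$, so $\varphi_G=\varphi_Fe^{i\psi}$ with $\psi$ real, continuous and odd. The Gaussian representation above gives $\E e^{-Q/2}=\E\prod_i\varphi(W_i)$. Equality at a size $n\ge3$ therefore implies
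\[
\E\Big[\prod_i\varphi_F(W_i)\,\Big(1-\cos\sum_i\psi(W_i)\Big)\Big]=0 .
\]
By continuity, $\sum_i\psi(\xi_i)=0$ whenever $\sum_i\xi_i=0$. So $\psi$ is additive, hence linear, and $G$ is a shift of $F$. $\square$

\medskip\noindent\emph{Proof of Theorem 1(iv).} We use the device of gaps in the Fourier transform, known from the study of higher-order correlations \cite{JK}. Let $\chi$ be an even Schwartz probability density whose Fourier transform is supported in $[-1,1]$. Let $p$ be its convolution with the Student law with $\alpha$ degrees of freedom, so that $p(x)\sim C'|x|^{-\alpha-1}$. For $\omega>N$ define
\begin{equation}
q_\beta(x)=p(x)\,[1+\cos(\omega x+\beta)].
\end{equation}
This is a probability density, with characteristic function
$\varphi_\beta(\xi)=\hat p(\xi)+\frac12e^{i\beta}\hat p(\xi+\omega)+\frac12e^{-i\beta}\hat p(\xi-\omega)$.
The oscillating term contributes $o(x^{-\alpha})$ to the tail probability.

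The joint law of the residuals $X_i-\bar X$ is determined by $\prod_i\varphi_\beta(\xi_i)$ on the hyperplane $\sum_i\xi_i=0$. In a nonzero term of the expanded product, $|\xi_i+k_i\omega|\le1$ with $k_i\in\{0,\pm1\}$. For $n\le N$ this gives $\omega|\sum_ik_i|\le n<\omega$, so $\sum_ik_i=0$ and the phase $\beta$ cancels. Hence $V_n$ does not depend on $\beta$.

The density $q_0$ is even, so any law congruent to it is a shift of it. Since $\varphi_0=\varphi_{\pi/2}$ near the origin, a shift carrying $q_0$ to $q_{\pi/2}$ would be zero. But $q_0\ne q_{\pi/2}$. Taking $p=\chi$ gives the pair with all moments finite. $\square$
\medskip

We turn to the memory of the variety. Over any $d$ days we consider markets of the form
\begin{equation}\label{model}
R_i(t)=M(t)+s(t)\,\varepsilon_i(t),\qquad t=1,\dots,d .
\end{equation}
The market return $M$ is arbitrary. The common volatility satisfies $s(t)>0$ and $\E s(t)^2<\infty$. The idiosyncratic paths $\varepsilon_i$ are independent of $s$ and are independent copies of a vector $\varepsilon$ whose coordinates have mean zero and variance one. None of these quantities is assumed to be observed, and the dependence in time is unrestricted. Each $\varepsilon_i$ may carry its own random volatility level, so the stocks may be heterogeneous. For a set $A$ of days we write $\varepsilon(A)=(\varepsilon(t))_{t\in A}$.

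\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that two markets of the form (\ref{model}) have the same joint law of $(\sigma_n(1),\dots,\sigma_n(d))$ for every $n$ in an infinite set $\mathcal N$.}

(i) \emph{The process $s$ has the same law in both markets, and each $\varepsilon(t)$ has the same law up to sign.}

(ii) \emph{If in one market the law of $\varepsilon$ is invariant under a change of sign of each coordinate, then $\varepsilon$ has the same law in both.}

(iii) \emph{If $\sum_{n\in\mathcal N}1/n=\infty$, the mutual information $I(\varepsilon(A);\varepsilon(B))$ is the same in both markets for all disjoint sets of days $A$ and $B$.}

(iv) \emph{If the agreement extends to the joint law of the varieties of all cumulated returns $R_i(t)+\dots+R_i(t')$, $1\le t\le t'\le d$, then $\E\Phi(\varepsilon)$ is the same in both markets for every bounded measurable $\Phi$ with $\Phi(-x)=\Phi(x)$. In particular the process $|\varepsilon(t)|$ has the same law.}
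\medskip

\noindent\emph{Proof.} We first remove the common factors. We have $\sigma_n(t)=s(t)S_n(t)$, where $S_n(t)$ is the variety of the $\varepsilon_i(t)$. Since $S_n(t)\to1$ almost surely, the law of $s$ is the limit along $\mathcal N$ of the joint laws of the varieties. It is therefore the same in both markets.

Fix $n\in\mathcal N$ and a nonempty set of days $A$. Let $J_A$ be the indicator of the event that the variety is nonzero exactly on the days in $A$. This event is the same for $\sigma_n$ and $S_n$. For $z_t>0$ with $\sum_{t\in A}z_t<1$,
\begin{equation}\label{mellin}
\E\Big[J_A\prod_{t\in A}\sigma_n(t)^{z_t}\Big]
=\E\Big[\prod_{t\in A}s(t)^{z_t}\Big]\;\E\Big[J_A\prod_{t\in A}S_n(t)^{z_t}\Big],
\end{equation}
and all terms are finite by H\"older's inequality. The first factor on the right is positive and common to both markets, so the second is common too. It is the two-sided Laplace transform of the distribution of $(\log S_n(t))_{t\in A}$ on that event, and its values on an open set determine this distribution. Summing over $A$, we find that $(S_n(1),\dots,S_n(d))$ has the same law in both markets. Let $F$ and $G$ be the two laws of $\varepsilon$. By (\ref{Z}) they have the same $Z_n$ for $n\in\mathcal N$. Theorem 1(i), applied to each centered coordinate, completes the proof of (i).

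For (ii), let $F$ be the invariant law. Then $u_F$ is even in each coordinate, so in $\Omega$ its peak is at the origin, $H_F$ is diagonal and $T_F=0$. By (\ref{exp}) the two laws share $g$, $\det H$ and $c$. By (\ref{H}) they share the diagonal of $H$. So $H_G$ attains equality in Hadamard's inequality $\det H\le\prod_kH_{kk}$, and is diagonal. Now (\ref{c}) forces $T_G=0$, and (\ref{H}) shows that the peak of $u_G$ does not move in $\Omega$.

Shift $G$ so that this peak is at the origin. Then $u_G(0,\theta)=u_F(0,\theta)$ on $\Omega$. The squared coordinates thus have the same Laplace transform on an open set, and hence the same joint law under $F$ and $G$. It follows that $F$ is the average of the $2^d$ images of $G$ under changes of sign, and that $u_F$ is the corresponding average of images of $u_G$. Strict convexity of $y\mapsto y^n$ gives $\int u_F^n\le\int u_G^n$, with equality only if all these images coincide. Equality holds for $n\in\mathcal N$, so $G=F$. The shift was zero because both laws are centered.

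For (iii), fix $\theta$ and let $\nu$ be the image of the probability measure $u\,dx$ under the bounded function $u$. Then $\int y^{n-1}\nu(dy)=Z_n$. By M\"untz's theorem \cite{BE}, the constant and the powers $y^{n-1}$, $n\in\mathcal N$, span a dense subspace of the continuous functions on any interval $[0,y_*]$. Hence $\nu_F=\nu_G$, and the entropy $-\int u\log u\,dx=-\int\log y\,\nu(dy)$ is the same for both laws. It is finite, because $u$ is bounded and has finite second moments.

The same argument applies to each of the sets of days $A$, $B$ and $A\cup B$. So the mutual information between $\varepsilon(A)$ and $\varepsilon(B)$ is the same in both markets once independent Gaussian noise of variance $\theta_t$ is added to each $\varepsilon(t)$. By the data processing inequality this quantity is at most $I(\varepsilon(A);\varepsilon(B))$. By lower semicontinuity of relative entropy under weak convergence \cite{Posner}, its lower limit as $\theta\to0$ is at least $I(\varepsilon(A);\varepsilon(B))$. This proves (iii), including the case of infinite information.

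For (iv), the varieties of the cumulated returns determine, by polarization, the $d\times d$ sample covariance matrix of the $R_i$. Sample correlation coefficients are unaffected by $M$ and $s$. We may therefore multiply $J_A$ on both sides of (\ref{mellin}) by any bounded nonnegative function of the correlation coefficients between days in $A$. The same argument then shows that the sample covariance matrix of the $\varepsilon_i$ has the same law in both markets. So does the variety of $a\cdot\varepsilon_i$, for each $a\in\mathbb R^d$. By Theorem 1(i), the centered variable $a\cdot\varepsilon$ has the same law up to sign, and $\E\cos(a\cdot\varepsilon)$ agrees for all $a$. This is the characteristic function of $\varepsilon$ multiplied by one independent fair sign, which proves (iv). $\square$
\medskip

Theorem 2 gives the memory found in \cite{LM1} a precise meaning within (\ref{model}). For a very large ensemble the variety is close to $s(t)$, and the information on single stocks lies in its dependence on $n$. If $\sum_{n\in\mathcal N}1/n=\infty$, the decay of $I(\varepsilon(t);\varepsilon(t+\tau))$ with the lag $\tau$ is fixed by the two-day laws of the variety. Under the same condition, the varieties on $A$ and on $B$ are independent for all $n\in\mathcal N$ \emph{if and only if} both $s$ and $\varepsilon$ are independent between $A$ and $B$. The ``if'' part is immediate. For the converse, apply (i) and (iii) to the given market and to the market in which the two blocks of days are made independent.

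Part (ii) covers finite-variance GARCH models with symmetric innovations, and symmetric stochastic volatility models without leverage. If such a model for $\varepsilon$ passes the benchmark of \cite{LM2} for infinitely many sizes, it is the true law, even among skewed or autocorrelated alternatives. Finally, the skewness and kurtosis of the ensemble do not depend on $M$ or $s$. By (i), the laws of the variety determine the law of the kurtosis, and that of the skewness up to reflection, at every size.

Equation (\ref{Z}) also links these results to information theory, since $(1-n)^{-1}\log Z_n$ is a R\'enyi entropy along the heat flow. Guo, Wu, Shamai and Verd\'u conjectured, in an equivalent form, that the Shannon entropy along this flow determines a law up to congruence \cite{GWSV}. That conjecture was studied through cumulants \cite{Ledoux,MPS} and has recently been disproved \cite{Lara}. Theorem 1 shows that R\'enyi entropies of infinitely many integer orders do determine every law.

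Some limits should be stated. We prove uniqueness and do not construct estimators; at large $n$ the expansion (\ref{exp}) probes exponentially small probabilities. Ensembles of different sizes must be drawn from one population, which is not the case for the four ensembles of \cite{LM1}, as they differ in capitalization. Theorem 2 assumes that all stocks have the same loading on $M$. We also do not know whether one-day varieties alone determine the full joint law of an asymmetric $\varepsilon$ up to changes of sign.

In conclusion, the PDFs of the variety across ensemble sizes determine the return distribution up to shift and reflection. In a market with common return and volatility factors, the joint laws of the variety in time also determine the common volatility process and the mutual information between idiosyncratic returns at all lags.

\end{document}
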